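\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Osc}{Osc}

\begin{document}

\title[Short proofs for the Dirichlet Pauli operator]{Short proofs of the
semi-classical upper bounds for the Dirichlet Pauli operator with a
sign-changing magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the lowest Dirichlet eigenvalue of the semi-classical Pauli operator
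in a bounded plane domain. For magnetic fields of variable sign,
Helffer--Kova\v{r}\'ik--Sundqvist proved that it is exponentially small, with a
rate controlled by the minimum of the scalar potential. We obtain their theorem
in a few lines, from one trial state whose energy does not depend on the
semi-classical parameter. We also reprove their strict inequality, replacing a
domain deformation by the maximum principle. As an independent complement, we
identify the exact rate.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Pauli operator}
Consider a bounded domain $\Omega\subset\R^2$, a continuous vector potential
$\Ab=(A_1,A_2)$ on $\Omega$, and its magnetic field
$B=\curl\Ab=\partial_1A_2-\partial_2A_1$. For $h>0$, the two spin components of
the Pauli operator are
\[
P_\pm=(-ih\nabla-\Ab)^2\pm hB .
\]
We write $\lambda_\pm^D(h)$ for their lowest Dirichlet eigenvalues in $\Omega$,
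and $\Lambda^D(h)$ for the smaller of the two. Complex conjugation turns $P_+$
into the operator $P_-$ of the potential $-\Ab$, so we concentrate on $P_-$.

Put
\[
d_\Ab=h(\partial_1+i\partial_2)+A_2-iA_1 .
\]
For $u\in C_c^1(\Omega)$, expanding the square and integrating by parts gives
the familiar identity between $L^2$ norms
\begin{equation}\label{eq:factor}
\|d_\Ab u\|^2=\|(-ih\nabla-\Ab)u\|^2-h\int_\Omega B|u|^2\,dx .
\end{equation}
Consequently,
\begin{equation}\label{eq:minmax}
\lambda_-^D(h)=\inf_{0\neq u\in C_c^1(\Omega)}\frac{\|d_\Ab u\|^2}{\|u\|^2}.
\end{equation}
By density, every non-zero $u\in H^1_0(\Omega)$ is a trial state when $\Ab$ is
bounded. If $\Omega$ is simply connected, gauge invariance allows us to use any
potential with curl $B$.

Our standing hypothesis is the one made in \cite{HKS}.

\begin{assumption}\label{ass}
The field $B$ is H\"older continuous on $\overline\Omega$. The boundary of
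$\Omega$ is of class $C^{2,\alpha}$ for some $\alpha>0$, except for finitely
many corners of opening less than $\pi$.
\end{assumption}

The \emph{scalar potential} is the solution of
\begin{equation}\label{eq:psi0}
\Delta\psi_0=B\ \text{ in }\Omega,\qquad \psi_0=0\ \text{ on }\partial\Omega .
\end{equation}
Under Assumption~\ref{ass} it lies in $C^1(\overline\Omega)\cap C^2(\Omega)$
(see \cite{G}). Its extreme values on $\overline\Omega$ are denoted by
$\psi_{\min}$ and $\psi_{\max}$, and $\Osc\psi_0=\psi_{\max}-\psi_{\min}$.

For a simply connected domain $\omega\subset\Omega$, we let
$\psi_\omega\in C(\overline\omega)\cap C^2(\omega)$ solve \eqref{eq:psi0} with
$\omega$ in place of $\Omega$. No smoothness of $\partial\omega$ is needed.
Indeed, continuous data on the boundary of a bounded simply connected plane
domain always extend continuously to a harmonic function
\cite[Sections~4.1--4.2]{Ra}, and we subtract from $\psi_0$ the extension of
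$\psi_0|_{\partial\omega}$.

\subsection{Earlier work}
The basic lower bound comes from the work of Ekholm, Kova\v{r}\'ik and Portmann.
In it, $\lambda^D(\Omega)$ is the first Dirichlet eigenvalue of $-\Delta$.

\begin{theorem}[\cite{EKP}]\label{thm:EKP}
If $\Omega$ is simply connected, then for all $h>0$
\[
\lambda_\pm^D(h)\geq h^2\lambda^D(\Omega)\,e^{-2\Osc\psi_0/h}.
\]
\end{theorem}

Our upper bounds do not use this result. A proof is contained in
Proposition~\ref{prop:lower}.

For $B>0$, Helffer and Persson Sundqvist showed that
$h\log\lambda_-^D(h)\to2\psi_{\min}$, first in simply connected domains
\cite{HS1} and then in general \cite{HS2}. Prefactors and higher eigenvalues
were studied in \cite{BLRS}, again for $B>0$. Fields that change sign were
treated by Helffer, Kova\v{r}\'ik and Sundqvist \cite{HKS}.

The upper bounds in these papers start from the Aharonov--Casher zero mode
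$e^{-\psi_0/h}$ \cite{AC}, which has to be made to vanish on $\partial\Omega$.
Two ways of doing so appear in \cite[Section~4]{HS1}. The first, adopted in
\cite{HKS}, multiplies it by a family of cut-off functions and estimates the
error in a boundary layer. The second uses $e^{-\psi_0/h}-e^{\psi_0/h}$, whose
energy is exponentially large as soon as $\psi_0$ takes a positive value. Our
trial state is a variant of the second one, and owes its idea to it: we subtract
the constant $1$ instead.

\section{Main results}

\subsection{The ground state energy of $P_-$}
Our principal aim is a simple proof of \cite[Theorem~2.1]{HKS}, which is
inequality \eqref{eq:main} below. The proof also gives an explicit bound for
each $h$.

\begin{theorem}\label{thm:main}
Let $\Omega$ be simply connected and $\psi_{\min}<0$. Then, for every $h>0$,
\begin{equation}\label{eq:explicit}
\lambda_-^D(h)\leq
\frac{\int_\Omega|\nabla\psi_0|^2\,dx}{\int_\Omega(e^{-\psi_0/h}-1)^2\,dx}.
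\end{equation}
In particular,
\begin{equation}\label{eq:main}
\limsup_{h\to0}h\log\lambda_-^D(h)\leq2\psi_{\min}.
\end{equation}
\end{theorem}

The same argument works in subdomains, however rough. Here $\Omega$ itself may
have holes.

\begin{corollary}\label{cor:sub}
If $\omega\subset\Omega$ is a simply connected domain and
$\inf_\omega\psi_\omega<0$, then
\[
\limsup_{h\to0}h\log\lambda_-^D(h)\leq2\inf_\omega\psi_\omega .
\]
\end{corollary}

Suppose that $\Omega_B^+=\{x\in\Omega:B(x)>0\}$ is a non-empty simply connected
domain, and set $\hat\psi_0=\psi_{\Omega_B^+}$. This function is negative in
$\Omega_B^+$ by the maximum principle, so Corollary~\ref{cor:sub} applies and
gives \cite[Corollary~2.3]{HKS}. The second theorem of \cite{HKS} says that this
bound can be improved.

\begin{theorem}\label{thm:strict}
Let $\Omega_B^+$ be a non-empty simply connected domain. Suppose that, near some
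point $M\in\Omega\cap\partial\Omega_B^+$, it is the region on one side of a
$C^1$ graph. Then
\[
\limsup_{h\to0}h\log\lambda_-^D(h)<2\inf_{\Omega_B^+}\hat\psi_0 .
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem~2.5]{HKS}. There $\Omega$ is also simply connected,
and $B^{-1}(0)$ is a $C^{2,\alpha}$ curve which either is closed and lies in
$\Omega$, or crosses $\partial\Omega$ transversally. Such a curve separates
$\Omega$, so the connected set $\Omega_B^+$ lies on only one side of it. Any
point of $\Omega\cap\partial\Omega_B^+$ can then serve as $M$.
\end{remark}

\subsection{Optimal rates}
The remaining main results of \cite{HKS}, namely Theorems~2.6, 2.8 and~2.9
there, follow as in that paper by comparison with Theorem~\ref{thm:EKP}.

\begin{corollary}\label{cor:opt}
Let $\Omega$ be simply connected.
\begin{enumerate}[\upshape(a)]
\item If $\psi_0\leq0$, then $h\log\lambda_-^D(h)\to2\psi_{\min}$ as $h\to0$.
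\item Suppose that $\psi_0$ does not change sign, or that one of the sets
$\{\psi_0=\psi_{\max}\}$, $\{\psi_0=\psi_{\min}\}$ contains a Jordan curve
surrounding a point of the other. Then $h\log\Lambda^D(h)\to-2\Osc\psi_0$ as
$h\to0$.
\end{enumerate}
\end{corollary}

The rate for a general field is left open in \cite{HKS}. We determine it in
Theorem~\ref{thm:exact}, on which none of the statements above depends.

\section{Proof of Theorem~\ref{thm:main} and Corollaries~\ref{cor:sub}
and~\ref{cor:opt}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose the gauge $\Ab=\nabla^\perp\psi_0=(-\partial_2\psi_0,\partial_1\psi_0)$.
Then
\[
d_\Ab=h(\partial_1+i\partial_2)+(\partial_1\psi_0+i\partial_2\psi_0)
\]
annihilates $e^{-\psi_0/h}$. The function
\[
u=e^{-\psi_0/h}-1
\]
is $C^1$ on $\overline\Omega$ and zero on $\partial\Omega$, so it lies in
$H_0^1(\Omega)$. It satisfies
\[
|d_\Ab u|=|d_\Ab1|=|\nabla\psi_0|,
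\]
and \eqref{eq:minmax} gives \eqref{eq:explicit}.

For $0<t<-\psi_{\min}$, the set $\{\psi_0<-t\}$ has area $m_t>0$, and the
denominator in \eqref{eq:explicit} is at least $m_t(e^{t/h}-1)^2$. Hence
$\limsup h\log\lambda_-^D(h)\leq-2t$ for all such $t$, which is
\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sub}]
Restrict \eqref{eq:minmax} to functions supported in $\omega$, where we may take
$\Ab=\nabla^\perp\psi_\omega$. For $\inf\psi_\omega<c<0$, the open set
$V=\{\psi_\omega<c\}$ has compact closure in $\omega$. Thus $\psi_\omega-c$ is
$C^1$ on $\overline V$ and zero on $\partial V$. The preceding proof used simple
connectedness only to fix the gauge, so it applies to $V$ and $\psi_\omega-c$.
It gives the bound $2(\inf\psi_\omega-c)$, and we let $c\to0$.
\end{proof}

The case $\omega=\Omega$ shows that \eqref{eq:main} does not even require the
differentiability of $\psi_0$ at the boundary.

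\begin{proof}[Proof of Corollary~\ref{cor:opt}]
If $\psi_0\equiv0$, then $\lambda_\pm^D(h)=h^2\lambda^D(\Omega)$ and all the
limits are zero. Otherwise Theorem~\ref{thm:EKP} supplies the lower bounds, and
only the upper bounds remain. If $\psi_0\leq0$, then $\Osc\psi_0=-\psi_{\min}$
and we use Theorem~\ref{thm:main}. If a Jordan curve in
$\{\psi_0=\psi_{\max}\}$ surrounds a minimum point, we apply
Corollary~\ref{cor:sub} to its interior $\omega$, where
$\psi_\omega=\psi_0-\psi_{\max}$ has infimum $-\Osc\psi_0$. The other two cases
of (b) follow on replacing $B$ by $-B$, which leaves $\Lambda^D(h)$ unchanged.
\end{proof}

\section{Proof of Theorem~\ref{thm:strict}}

The idea of enlarging $\Omega_B^+$ is taken from \cite[Section~4]{HKS}. There
the boundary is moved by a flow, and the new potential is controlled through
Hopf's lemma and its stability in $W^{2,p}$ up to the moving boundary. We attach
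a disc instead, and compare with an explicit radial function.

\subsection{A comparison argument}
The following is a form of the classical principle, used in Perron's method,
that the minimum of two supersolutions is a supersolution.

\begin{proposition}\label{prop:union}
Let $\omega_1,\omega_2\subset\Omega$ be open sets whose union $\omega$ is a
simply connected domain. For $j=1,2$, let
$\varphi_j\in C(\overline{\omega_j})\cap C^2(\omega_j)$ satisfy
\[
\Delta\varphi_j\leq B\ \text{ and }\ \varphi_j<0\ \text{ in }\omega_j,
\qquad\varphi_j=0\ \text{ on }\partial\omega_j .
\]
Then $\psi_\omega\leq\varphi_j$ in $\omega_j$.
\end{proposition}

\begin{proof}
Extend each $\varphi_j$ by zero, and put
$f=\max(\psi_\omega-\varphi_1,\psi_\omega-\varphi_2)$. This function is
continuous on $\overline\omega$ and vanishes on $\partial\omega$. In
$\omega_1\cap\omega_2$ it is a maximum of two subharmonic functions. At a point
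of $\omega_1\setminus\omega_2$ we have $\varphi_1<0=\varphi_2$, so near that
point $f$ equals the subharmonic function $\psi_\omega-\varphi_1$. The same
holds with the indices exchanged. Hence $f$ is subharmonic in $\omega$, and
$f\leq0$.
\end{proof}

\subsection{Attaching a disc}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Take Cartesian coordinates centred at $M$ in which $\Omega_B^+$ is given, in a
neighbourhood $N\subset\Omega$ of $M$, by $x_2>g(x_1)$ with $g(0)=g'(0)=0$. Fix
$\delta>0$ so small that $|g|<\delta$ on $[-2\delta,2\delta]$ and that the
closed disc of radius $2\delta$ about $a=(0,\delta)$ lies in $N$. For
$0\leq r\leq2\delta$, define the continuous functions
\[
b(r)=\min_{|x-a|=r}B(x),\qquad F(r)=\int_0^r s\,b(s)\,ds .
\]
Let $\rho=\dist(a,\partial\Omega_B^+)\in(0,\delta]$. Since $b>0$ on $[0,\rho)$,
we have $F>0$ on $(0,\rho]$, and therefore on $(0,R]$ for some
$R\in(\rho,2\delta)$. In the disc $D=\{|x-a|<R\}$, the $C^2$ function
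\[
\varphi(x)=-\int_{|x-a|}^R\frac{F(r)}{r}\,dr
\]
is negative and satisfies $\Delta\varphi=b(|x-a|)\leq B$. It vanishes on
$\partial D$.

The set $D\cap\Omega_B^+$ contains the horizontal diameter of $D$, and also the
vertical segment from each of its points to that diameter. It is thus connected,
and $\omega=\Omega_B^+\cup D$ is simply connected by van Kampen's theorem.
Proposition~\ref{prop:union} gives
\[
\psi_\omega\leq\hat\psi_0\ \text{ in }\Omega_B^+,\qquad
\psi_\omega\leq\varphi<0\ \text{ in }D .
\]
As $R>\rho$, the disc $D$ contains a point $p\in\partial\Omega_B^+$, and there
$\psi_\omega(p)<0=\hat\psi_0(p)$. So the harmonic function
$\psi_\omega-\hat\psi_0\leq0$ is not identically zero in $\Omega_B^+$. By the
strong maximum principle it is negative throughout $\Omega_B^+$, in particular
at a minimum point of $\hat\psi_0$. Hence
$\inf_\omega\psi_\omega<\inf_{\Omega_B^+}\hat\psi_0$, and
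Corollary~\ref{cor:sub} finishes the proof.
\end{proof}

\section{A complement: the exact rate}

All the results of \cite[Section~2]{HKS} have now been proved. It remains to ask
how much can be gained by enlarging the domain further, a question explored
numerically in \cite[Section~6.3]{HKS}. The answer is given by an obstacle
problem. The closest work that we know is that of Hitrik, Sj\"ostrand and Vogel
\cite{HSV}, who use a double obstacle problem to count exponentially small
singular values of $\bar\partial$ on a compact Riemann surface.

Let $\psi_*$ minimise $\int_\Omega(\frac12|\nabla\psi|^2+B\psi)\,dx$ among all
real $\psi\in H_0^1(\Omega)$ with $\psi\leq0$. We use the following standard
properties of this problem \cite[Chapters~4--5]{Ro}. The minimiser belongs to
$C(\overline\Omega)\cap C^1(\Omega)$, vanishes on $\partial\Omega$, and
satisfies
\begin{equation}\label{eq:obstacle}
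B\leq\Delta\psi_*\leq\max(B,0)\ \text{ in }\Omega,\qquad
\Delta\psi_*=B\ \text{ in }\omega_*=\{\psi_*<0\}.
\end{equation}

\begin{theorem}\label{thm:exact}
If $\Omega$ is simply connected, then
\[
\lim_{h\to0}h\log\lambda_-^D(h)=2\inf_\Omega\psi_* .
\]
\end{theorem}

For the lower bound we run the argument of \cite{EKP} with a subsolution as the
weight, as is customary in H\"ormander's $\bar\partial$ estimates. The choice
$\varphi=\psi_0$, for the fields $\pm B$, gives Theorem~\ref{thm:EKP}.

\begin{proposition}\label{prop:lower}
Let $\varphi\in C(\overline\Omega)\cap C^1(\Omega)$, with
$\Delta\varphi\in L^\infty(\Omega)$ and $\Delta\varphi\geq B$. Then
$\lambda_-^D(h)\geq h^2\lambda^D(\Omega)\,e^{-2\Osc\varphi/h}$.
\end{proposition}

\begin{proof}
Write $u\in C_c^1(\Omega)$ as $e^{-\varphi/h}v$. Then
$d_\Ab u=e^{-\varphi/h}d_{\Ab'}v$, where $\Ab'=\Ab-\nabla^\perp\varphi$ has curl
$B-\Delta\varphi\leq0$. By \eqref{eq:factor} and the diamagnetic inequality
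$|(-ih\nabla-\Ab')v|\geq h|\nabla|v||$, we get
$\|d_{\Ab'}v\|^2\geq h^2\lambda^D(\Omega)\|v\|^2$. It remains to note that
$\|d_\Ab u\|\geq e^{-\sup\varphi/h}\|d_{\Ab'}v\|$ and
$\|v\|\geq e^{\inf\varphi/h}\|u\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Put $S=-\inf\psi_*=\Osc\psi_*$. Proposition~\ref{prop:lower} with
$\varphi=\psi_*$ gives the lower bound. If $S=0$, any fixed trial state gives
the upper bound, so let $0<\eps<S/3$.

Since $\omega_*$ may have holes, we cannot invoke Corollary~\ref{cor:sub}, and
we borrow the Riemann sum argument from the proof of Runge's theorem. The set
$K=\{\psi_*\leq-\eps\}$ is compact in $\omega_*$, and $H=\psi_0-\psi_*$ is
harmonic in $\omega_*$ by \eqref{eq:obstacle}. Take
$\chi\in C_c^\infty(\omega_*)$ equal to $1$ near $K$. For $z=x_1+ix_2\in K$,
\[
H(z)=\frac1{2\pi}\int_{\R^2}\log|z-y|\;\Delta(\chi H)(y)\,dy .
\]
The smooth function $\Delta(\chi H)$ vanishes near $K$. A Riemann sum therefore
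provides finitely many $z_j\notin K$ and $\alpha_j\in\R$ such that
$\bigl|H-\sum_j\alpha_j\log|z-z_j|\bigr|\leq\eps/2$ on $K$. In the gauge
$\Ab=\nabla^\perp\psi_0$, the function
\[
w_h=e^{-\psi_0/h}\prod_j(z-z_j)^{\lfloor\alpha_j/h\rfloor}
\]
solves $d_\Ab w_h=0$ near $K$. For small $h$ it satisfies
\[
\bigl|h\log|w_h|+\psi_*\bigr|\leq\eps\quad\text{on }K .
\]
Let $u=\theta w_h$, where $\theta\in C_c^\infty(\{\psi_*<-\eps\})$ is fixed and
equals $1$ on $\{\psi_*\leq-2\eps\}$. Where $\nabla\theta\neq0$ we have
$|w_h|\leq e^{3\eps/h}$, so $\|d_\Ab u\|\leq Ce^{3\eps/h}$. On the non-empty
open set $\{\psi_*<-S+\eps\}$ we have $|u|\geq e^{(S-2\eps)/h}$. By
\eqref{eq:minmax}, $\limsup h\log\lambda_-^D(h)\leq-2S+10\eps$, and we let
$\eps\to0$.
\end{proof}

\section{Conclusion}
The main upper bound of \cite{HKS} comes down to the identity
$|d_\Ab(e^{-\psi_0/h}-1)|=|\nabla\psi_0|$, which holds whatever the signs of $B$
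and $\psi_0$. The energy of the trial state is known exactly, and the proof
needs no cut-off, no boundary layer and no Taylor expansion at the minimum. The
strict inequality follows from one radial integral and the maximum principle.
Theorem~\ref{thm:exact} gives the exponential rate in simply connected domains;
we have not addressed the prefactor.

\end{document}
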